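\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fdr}{\mathfrak{dr}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\disc}{disc}

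\title{\textbf{The maximal weight of $\phi^3$ periods, the symmetric determinant, and a K3 surface at ten loops}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borinsky and Schnetz conjectured that the motivic periods of six-dimensional $\phi^3$ theory with at most $h$ loops have maximal weight $2h-3$, as in $\phi^4$ theory. The first part of this paper shows that this bound holds for $2\le h\le 7$ and fails for every $h\geq 8$: from seven loops on, the maximal weight is exactly $3h-10$. It is attained by the incidence graphs of cyclic configurations of points and lines. The matching upper bound is a case of a general bound on the weights of graph motives, which we deduce from the Hodge module of the symmetric determinant. In the second part we exhibit a ten-loop $\phi^3$ graph whose motivic period is not mixed Tate, by using the Cartier operator to compare its integrand with the holomorphic form on a K3 surface. It follows that the reduced coaction of the full Galois group does not always lower the loop order, contrary to another part of the same conjecture.
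\end{abstract}

\section{Introduction}

\subsection{Feynman periods in six dimensions}
Let $\widehat G$ be a simple $3$-regular graph in which every partition of the vertices into two sets, each with at least two elements, is crossed by at least four edges. A graph $G$ obtained by deleting one vertex of such a $\widehat G$ will be called a \emph{$\phi^3$ graph}. For any connected graph $G$ we write $N_G$ for the number of edges and $h_G$ for the number of loops, and we set
\[
\Psi_G=\sum_{T}\prod_{e\notin T}\alpha_e,\qquad
\Omega_G=\sum_{e=1}^{N_G}(-1)^e\alpha_e\,d\alpha_1\wedge\ldots\wedge\widehat{d\alpha_e}\wedge\ldots\wedge d\alpha_{N_G},
\]
where $T$ runs over the spanning trees. A $\phi^3$ graph satisfies $N_G=3h_G$, and $N_\gamma>3h_\gamma$ for every non-empty proper set of edges $\gamma$. Its \emph{period}
\begin{equation}\label{period}
I_G=\int_{\sigma_G}\frac{\Omega_G}{\Psi_G^3},\qquad \sigma_G=\{\alpha_e>0\}\subset\Pp^{N_G-1}(\RR),
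\end{equation}
therefore converges. We orient $\sigma_G$ so that $I_G>0$. These numbers are scheme independent contributions to the beta function of $\phi^3$ theory in six dimensions. Borinsky and Schnetz \cite{BS} computed all of them up to six loops, $561$ out of $607$ at seven loops, and some at eight and nine loops. The six-loop renormalisation of the theory was completed in \cite{Sch6}.

\subsection{Motivic periods and their weights}
Let $\mathcal H$ be the Tannakian category of Betti and de Rham realisations over $\QQ$, and let $\cP^{\fm}$ be its ring of motivic periods \cite{BrNotes}. This ring is spanned by matrix coefficients $\xi=[V,\sigma,\omega]^{\fm}$. It carries a coaction $\Delta:\cP^{\fm}\to\cP^{\fm}\otimes\cP^{\fdr}$, dual to the action of the de Rham Galois group of $\mathcal H$. The conjugates of $\xi$ span a representation, and hence define an object $M(\xi)$ of $\mathcal H$ \cite[\S2.4]{BrNotes}. Concretely, let $V_0\subset V$ be the largest subobject on which $\sigma$ vanishes. Then $M(\xi)$ is the subobject of $V/V_0$ generated by the image of $\omega$.

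We define the \emph{weight} of $\xi$ to be half of the highest weight of the mixed Hodge structure $M(\xi)$. Weights of Hodge structures will keep their usual meaning. We say that $\xi$ is of \emph{Tate type} if the Hodge numbers $h^{a,b}$ of $M(\xi)$ vanish for $a\neq b$.

\begin{ex}
A motivic multiple zeta value $\zeta^{\fm}(n_1,\ldots,n_k)$ has weight $n_1+\ldots+n_k$. It is of Tate type, as are all motivic multiple polylogarithms at algebraic points.
\end{ex}

The integral \eqref{period} has a canonical lift $I^{\fm}_G$, which is a motivic period of the graph motive $mot_G$ \cite{BEK,BrCosmic}. Denote by $\cP^{\fm}_{\phi^3,\leq h}$ the $\QQ$-span of the $I^{\fm}_G$ for $\phi^3$ graphs with at most $h$ loops. On the basis of their computations, Borinsky and Schnetz proposed the following four statements \cite[Conjecture 1]{BS}.
\begin{enumerate}[(1)]
\item The span of the $\phi^3$ periods is contained in that of the $\phi^4$ periods.
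\item The span of the motivic $\phi^3$ periods is stable under $\Delta$.
\item The reduced coaction $\Delta'\xi=\Delta\xi-\xi\otimes1$ maps $\cP^{\fm}_{\phi^3,\leq h}$ to $\cP^{\fm}_{\phi^3,\leq h-1}\otimes\cP^{\fdr}$.\footnote{We take the definition of $\Delta'$ from \cite{PS}. As in that paper, the de Rham version of $2\pi i$ is set to $1$, since it only records the weight. Both \cite{BS} and \cite{PS} write the coaction on the left.}
\item The maximal weight in $\cP^{\fm}_{\phi^3,\leq h}$ is $2h-3$.
\end{enumerate}
We will be concerned with (3) and (4). The analogue of (4) in $\phi^4$ theory is known; see \cite{BEK,BD} for the weights of the relevant hypersurface complements. In $\phi^3$ theory the integral \eqref{period} has dimension $3h-1$, so the conjecture predicts a loss of weight which grows linearly with $h$.

\subsection{The maximal weight}
For $n\geq7$ consider the bipartite graph with vertices $P_i$ and $L_i$, $i\in\ZZ/n\ZZ$, in which $L_i$ is joined to $P_i$, $P_{i+1}$ and $P_{i+3}$. Deleting $P_0$ gives a $\phi^3$ graph with $h=n-1$ loops, which we call $Z_h$. Our main result is the following.

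\begin{thm}\label{main}
For $h\geq2$ every element of $\cP^{\fm}_{\phi^3,\leq h}$ has weight at most
\[
\max(2h-3,\;3h-10).
\]
For $h\geq7$ the motivic period $I^{\fm}_{Z_h}$ has weight exactly $3h-10$.
\end{thm}

Thus the conjectured bound is true up to seven loops, including for the $46$ periods left open in \cite{BS}. It is false at every higher loop order, and first at eight loops, where $Z_8$ has weight $14$. We do not evaluate $I_{Z_h}$. Instead we transform it into an integral whose integrand is a product of logarithmic forms. Such integrands are widely expected to give integrals of maximal weight, see for example \cite{ABCT}, and positivity of the integral allows us to prove this for the motivic lift.

The upper bound comes from a statement about all graphs. It applies to integrals with arbitrary numerators in any even dimension. For positive integers $N$ and $h$ put
\begin{equation}\label{bdef}
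b(N,h)=\max_{r\in\ZZ,\ r\geq1}\big(\min(N,rh)-r(r-1)\big).
\end{equation}

\begin{thm}\label{bound}
Let $G$ be a connected graph without bridges, with $h_G\geq1$. Every motivic period of $mot_G$ has weight at most $b(N_G,h_G)-1$.
\end{thm}

For $N_G=2h_G\geq4$ this gives back the bound $2h_G-3$ of $\phi^4$ theory. In particular the inclusion (1), if true, cannot respect the loop order.

\subsection{A period which is not mixed Tate}
Brown and Schnetz \cite{K3} found a K3 surface in the point counts of an eight-loop $\phi^4$ graph, and Brown and Doryn \cite{BD} showed that the class of its integrand is not of Tate type. In contrast, all the $\phi^3$ periods evaluated in \cite{BS} are multiple zeta values or alternating sums. In \S\ref{sec:eleven} we write down a $\phi^3$ graph with the following property.

\begin{thm}\label{nontate}
There is a $\phi^3$ graph $G$ with ten loops such that $M(I^{\fm}_G)$ has a non-zero Hodge number $h^{20,q}$ with $q<20$. In particular $I^{\fm}_G$ is not of Tate type.
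\end{thm}

\begin{cor}\label{coaction}
Statement \textup{(3)} is false.
\end{cor}

The corollary concerns the coaction of the full Galois group. One could weaken (3) by keeping only the unipotent radical, which makes no difference for multiple zeta values. We do not decide that variant, nor statements (1) and (2). All our results are unconditional statements about motivic periods, as are (3) and (4). Transferring them to the real numbers $I_G$ would require the period conjecture.

\part{The maximal weight of $\phi^3$ periods}

\section{Motivic lifts of convergent integrals}
We will change variables in \eqref{period} several times, and we need to know that the motivic lift is not affected.

\subsection{Models}
By an \emph{integral} of dimension $N$ we mean a pair $(\sigma,\omega)$ with $0<\int_\sigma|\omega|<\infty$. Here $\omega$ is a generically non-zero rational $N$-form on a smooth $\QQ$-variety $X$ of pure dimension $N$, and $\sigma\subset X(\RR)$ is semi-algebraic over $\QQ$. Subsets of dimension less than $N$ are ignored, so $X$ only matters up to birational equivalence. We orient $\sigma$ by $\omega$.

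\begin{defi}
A \emph{model} of $(\sigma,\omega)$ is a smooth variety $Y$ birational to $X$, together with a closed subvariety $B$ of dimension less than $N$, such that
\begin{enumerate}[(i)]
\item $\omega$ is regular on $Y$ and has no zeros outside $B$;
\item $\sigma\setminus B$ is a union of connected components of $(Y\setminus B)(\RR)$, with compact closure in $Y(\RR)$.
\end{enumerate}
Given a model we put
\[
\int^{\fm}_\sigma\omega=\big[H^N(Y,B),[\sigma],[\omega]\big]^{\fm}.
\]
\end{defi}

Enlarging $B$ does not change this matrix coefficient. The pair which defines $mot_G$ is a model of \eqref{period} \cite{BEK,BrCosmic}, so this notation extends $I^{\fm}_G$. The first part of the next lemma is the usual argument by resolution of singularities, as in \cite{BB}.

\begin{lemma}\label{models}
\begin{enumerate}[\upshape(a)]
\item Every integral has a model $(\overline Y\setminus A,B\setminus A)$, where $\overline Y$ is smooth and projective, $A$ is the reduced polar divisor of $\omega$, and $A+B$ is a reduced simple normal crossing divisor.
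\item Suppose that a $\QQ$-semi-algebraic diffeomorphism $\varphi$ between dense open subsets of $\sigma_1$ and $\sigma_2$ carries $|\omega_1|$ to $|\omega_2|$. Then $\int^{\fm}_{\sigma_1}\omega_1=\int^{\fm}_{\sigma_2}\omega_2$ for any choice of models.
\item The lift $\int^{\fm}_\sigma\omega$ is independent of the model. It is additive in $\sigma$ and multiplicative under products of integrals.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\overline Y$ with a simple normal crossing divisor $A+B$ containing the divisor of $\omega$ and the boundary of $\sigma$. At a point of $\overline\sigma$, the branches of $A+B$ have local equations $x_i$, which are real, and $z_j,\overline z_j$, which are conjugate in pairs. The measure $|\omega|$ is comparable to $\prod|x_i|^{a_i}\prod|z_j|^{2b_j}$ times Lebesgue measure, with integer exponents. Locally, and up to a set of measure zero, $\sigma$ contains a whole orthant in the $x_i$. Convergence forces $a_i,b_j\geq0$. Hence $\overline\sigma$ does not meet $A$.

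(b) Within a fixed model, additivity in $\sigma$ is clear after enlarging $B$. Changing the sign of $\omega$ also reverses $[\sigma]$, and so has no effect. We may therefore assume that $\varphi^*\omega_2=\omega_1$.

Let $(Y_i,B_i)$ be the two models. Let $Y$ be a resolution of the Zariski closure of the graph of $\varphi$ in $Y_1\times Y_2$, with projections $p_i$. The forms $p_i^*\omega_i$ agree on the graph, hence on $Y$. The graph lifts to a set $\sigma\subset Y(\RR)$, whose closure is compact because $Y\to Y_1\times Y_2$ is proper. Choose $B$ so that $(Y,B)$ is a model, and enlarge $B_i$ to contain $p_i(B)$. Then $p_i$ is a morphism of pairs. It sends $[\sigma]$ to $[\sigma_i]$, since $\sigma\to\sigma_i$ is generically an orientation preserving bijection. Both lifts are thus equal to the one defined by $(Y,B)$.

(c) Independence is the case $\varphi=\mathrm{id}$ of (b). Multiplicativity follows from the K\"unneth formula applied to a product of models.
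\end{proof}

We write $\doteq$ for equality up to a non-zero constant, which is rational when motivic periods are being compared.

\begin{ex}\label{constants}
Let $\pi^{\fm}=\int^{\fm}_{\RR}dt/(1+t^2)$. It is a period of an object of rank one and Hodge type $(1,1)$. It is therefore invertible, and multiplying $\xi$ by $\pi^{\fm}$ shifts the Hodge numbers of $M(\xi)$ by $(1,1)$.

The unit cube has motivic volume $1$ and is tiled by $k!$ unimodular simplices. A projective transformation, followed by polar coordinates in $k$ planes, gives
\[
\int^{\fm}_{\RR_{>0}^k}\frac{d^ku}{(1+\sum u_i)^{k+1}}=\frac1{k!},\qquad
\int^{\fm}_{\RR^{2k}}\frac{d^{2k}y}{(1+|y|^2)^{k+1}}=\frac{(\pi^{\fm})^k}{k!}.
\]
Archimedes' map identifies the sphere $S^k$, with its measure, with the product of a circle and a ball of dimension $k-1$. Using polar coordinates on the ball, we find by induction that $S^k$ has motivic volume $\doteq(\pi^{\fm})^{\lceil k/2\rceil}$. Semi-algebraic sections of the fibrations $\SO(k+1)\to S^k$ then show that $\SO(6)$ has motivic volume $\doteq(\pi^{\fm})^{9}$, for an invariant volume form defined over $\QQ$.
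\end{ex}

\subsection{Integrands of dlog type}\label{sec:dlog}
From now on $X$ is geometrically irreducible. Take a model as in Lemma \ref{models}(a), and let $H=H^N(\overline Y\setminus A,B\setminus A)$. The weights of $H$ are at most $2N$, and $F^{N+1}H=0$. Since $\dim B<N$, the map $H\to H^N(\overline Y\setminus A)$ is an isomorphism on $F^N$ and on $\mathrm{gr}^W_{2N}$. By \cite{De} we have the following two facts.
\begin{enumerate}[(H1)]
\item $F^NH$ is the space of $N$-forms on $\overline Y$ with at most simple poles along $A$ and no other poles.
\item Such a form lies in $W_{2N-1}H$ if and only if its residues vanish at all points where $N$ branches of $A$ meet.
\end{enumerate}

An \emph{iterated residue} of a top-degree form is obtained by repeatedly passing to a birational model and taking the residue along a divisor on which there is a simple pole. For instance, $\eta$ is a residue of $\dlog t\wedge\eta$ when $t$ is a new variable.

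\begin{defi}
A rational $N$-form is of \emph{dlog type} if, over some finite extension of $\CC(X)$, it is a $\CC$-linear combination of forms $\dlog f_1\wedge\ldots\wedge\dlog f_N$.
\end{defi}

Such a form has at most simple poles on every smooth model, and its residues are again of dlog type. To see this, choose a divisor of the finite cover above the given one, and write each $f_i$ as a unit times a power of a uniformiser.

\begin{prop}\label{dlogweight}
If $(\sigma,\omega)$ is an integral of dimension $N$ and $\omega$ is of dlog type, then $\int^{\fm}_\sigma\omega$ has weight exactly $N$.
\end{prop}

\begin{proof}
By (H1) we have $[\omega]\in F^NH$. Choose a finite \'etale cover $U$ of a dense open subset of $(\overline Y\setminus A)_{\CC}$ on which all the $f_i$ are units. The products of the $\dlog f_i$ span a Hodge substructure of $H^N(U)$ which is a sum of copies of $\QQ(-N)$. Let $H'\subset H$ be its preimage, so that $[\omega]\in F^NH'$.

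Logarithmic forms inject into cohomology, so $H\to H^N(U)$ is injective on $F^N$. It follows that $F^NH'\cap W_{2N-1}H'=0$. In other words, $h^{N,q}(H')=0$ for $q<N$. This property passes to the image of $H'$ in $H/H_0$, where $H_0$ is the largest subobject on which $[\sigma]$ vanishes.

The image of $[\omega]$ in $H/H_0$ is non-zero, because $\int_\sigma\omega>0$. It lies in $F^N$, so by strictness it cannot lie in $W_{2N-1}$. The subobject which it generates therefore has highest weight $2N$.
\end{proof}

\section{Graphs attached to configurations}

\subsection{Configurations}
An \emph{$n_3$ configuration} consists of $n$ points and $n$ subsets of size three, called lines. Each point lies on three lines, and two points lie on at most one line. Let $\widehat G$ be the bipartite incidence graph. Let $\Gamma$ be the $6$-regular graph on the points in which two points are adjacent when they are collinear. We call the configuration \emph{admissible} if every set of $k$ points, with $2\leq k\leq n-2$, is joined to its complement by more than six edges of $\Gamma$.

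The \emph{cyclic} configuration has points $\ZZ/n\ZZ$, $n\geq7$, and lines $\{i,i+1,i+3\}$. Two of its points are collinear when their cyclic distance is at most three.

\begin{lemma}\label{admissible}
Cyclic configurations, and all configurations with $n\leq11$, are admissible. If a configuration is admissible and $\infty$ is one of its points, then $G=\widehat G\setminus\infty$ is a $\phi^3$ graph with $n-1$ loops.
\end{lemma}

\begin{proof}
It suffices to consider sets with $2\leq k\leq n/2$. If $n\leq11$, then $k\leq5$ and at least $k(7-k)\geq10$ edges leave the set. In the cyclic case, let $e_j$ be the number of edges $\{i,i+j\}$ which leave it. If the set is a single arc, then $e_1=2$, $e_2=4$ and $e_3>0$. Otherwise $e_1\geq4$, and $e_2+e_3\geq e_1$ by considering the triangles $\{i,i+1,i+3\}$.

Now suppose that at most three edges of $\widehat G$ leave a set of vertices $S$, and let $S_0$ be the set of points in $S$. A line meeting both $S_0$ and its complement accounts for at least one of these edges, and for exactly two edges of $\Gamma$ leaving $S_0$. By admissibility we may assume that $|S_0|\leq1$, after replacing $S$ by its complement. If $S_0$ is empty, $3|S|$ edges leave $S$. If $S_0$ is a point, at least $|S|+2$ do. Hence $|S|\leq1$. Finally, $G$ has $2n-1$ vertices and $3n-3$ edges.
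\end{proof}

\subsection{Spaces of Gram matrices}
For $m\geq d$, let $\cX^d_m$ be the space of $m$-tuples of vectors $X_i$ which span $\Aa^d$, modulo $\SO(d)$. Write $(ij)=X_i\cdot X_j$. For each set $I$ of $d$ indices there is a chart on which $\delta=\det(X_i)_{i\in I}$ is invertible. Its coordinates are $\delta$ and the $(ij)$ with at least one index in $I$, subject only to $\delta^2=\det\big((ij)\big)_{i,j\in I}$. Thus $\cX^d_m$ is smooth over $\ZZ[1/2]$, with geometrically irreducible fibres of dimension $dm-\binom d2$.

The standard volume form on $\Aa^{dm}$ is the product of an invariant form on $\SO(d)$ and the nowhere vanishing form
\begin{equation}\label{mu}
\mu^d_m=\delta^{-(m-d+1)}\bigwedge d(ij),
\end{equation}
where the product is over the coordinates of the chart. Indeed, the vectors indexed by $I$ contribute the Wishart Jacobian $\delta^{-1}$, and each further vector contributes another factor $\delta^{-1}$. In particular $\mu^d_m$ does not depend on the chart, up to sign.

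Fix an admissible configuration with $n\geq8$. We attach two forms to it. The first one lives on $\cX^8_n$:
\begin{equation}\label{omegaGamma}
\omega_\Gamma=\frac{\mu^8_n}{\prod_i(ii)\prod_{\{i,j\}\in\Gamma}(ij)}.
\end{equation}
For the second, choose two collinear points and call them $0$ and $\infty$. Let $m=n-2$. Attach vectors $x_i\in\Aa^6$ to the remaining points, and put $x_0=0$. For each of the $3m$ edges $e=\{i,j\}$ of $\Gamma\setminus\infty$ let $q_e=(x_i-x_j)^2$. Fix one such edge $e_1$ and let
\[
Y_\Gamma=\{q_{e_1}=1\}\subset\cX^6_m,\qquad \dim Y_\Gamma=6n-28.
\]
Rescaling identifies $\{q_{e_1}\neq0\}$ with $\mathbb G_m\times Y_\Gamma$. The form $\mu^6_m/\prod q_e$ is scale invariant, so we can define $\eta_\Gamma$ on $Y_\Gamma$ by
\[
\frac{\mu^6_m}{\prod_eq_e}=\dlog q_{e_1}\wedge\eta_\Gamma .
\]
The two forms are related by the familiar embedding of conformal space in a null cone.

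\begin{lemma}\label{embedding}
Over an algebraically closed field of characteristic different from $2$, the form $\eta_\Gamma$ is an iterated residue of $\omega_\Gamma$, up to a non-zero constant.
\end{lemma}

\begin{proof}
Work in a chart with $0,\infty\in I$, and take residues along $(00)=(\infty\infty)=0$. Put $\rho=(0\infty)$, $u_i=(\infty i)$ and $v_i=(0i)$. Write the projection of $X_i$ orthogonal to $X_0$ and $X_\infty$ as $u_ix_i$. Then
\[
(ij)=u_iu_j\,x_i\cdot x_j+(u_iv_j+u_jv_i)/\rho .
\]
By \eqref{mu}, the numerator of the residue is a constant times
\[
\rho^{7-n}\,d\rho\wedge\bigwedge_i\big(u_i^6\,du_i\wedge dv_i\big)\wedge\mu^6_m .
\]
The residue along $(ii)=0$ eliminates $v_i$ and gives a factor $\rho/(2u_i)$. Afterwards we have
\[
(0i)=-\tfrac12\rho u_i\,x_i^2,\qquad (ij)=-\tfrac12u_iu_j\,(x_i-x_j)^2 .
\]
Since $\Gamma$ is $6$-regular, the product over its edges is $\doteq\rho^6\prod u_i^6\prod q_e$. We are left with a constant times $\dlog\rho\wedge\bigwedge\dlog u_i\wedge\dlog q_{e_1}\wedge\eta_\Gamma$.
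\end{proof}

\subsection{The motivic period}
Let $\sigma_\Gamma\subset Y_\Gamma(\RR)$ be the set of classes of real tuples $(x_i)$. The first step in the next proof is the parametric form of the star-triangle identity. Its use in passing from $3$-regular to $6$-regular graphs is discussed in \cite{BS,JY}.

\begin{prop}\label{position}
For $G=\widehat G\setminus\infty$ we have
\[
(\pi^{\fm})^{3n-15}\,I^{\fm}_G\doteq\int^{\fm}_{\sigma_\Gamma}\eta_\Gamma .
\]
\end{prop}

\begin{proof}
We use Lemma \ref{models} throughout. All integrands are positive, so convergence is preserved at every step.

Put $c_e=1/\alpha_e$ and $K_G=\sum_T\prod_{e\in T}c_e$, which is the determinant of the reduced Laplacian. Up to sign, the integrand of \eqref{period} is $K_G^{-3}\prod_e c_e^2\dlog c_e$, taken modulo scaling. We eliminate the vertices corresponding to lines. By a Schur complement, eliminating a vertex with edge variables $c_i$ divides $K$ by $s=\sum c_i$, and joins its neighbours by edges with variables $c_{ij}=c_ic_j/s$.

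For a vertex of degree three, $(c_i)\mapsto(c_{ij})$ is a bijection of positive orthants, with inverse given by $c_1=c_{12}+c_{13}+c_{12}c_{13}/c_{23}$ and its permutations. Its logarithmic Jacobian matrix $(1-c_l/s-\delta_{il})_{i,l}$ has determinant $1$, and
\[
(c_1c_2c_3)^2/s^3=c_{12}c_{13}c_{23}.
\]
The three lines through $\infty$ have degree two in $G$. For these we put $y=c_1/s\in(0,1)$, and find
\[
\frac{(c_1c_2)^2}{s^3}\dlog c_1\wedge\dlog c_2=\pm\,dc_{12}\wedge dy .
\]
The integral over $y$ is $1$. Consequently
\[
I^{\fm}_G=\int^{\fm}_{c_e>0}\frac{\prod_{e\neq e_1}dc_e}{\det\Lambda(c)^3}\bigg|_{c_{e_1}=1},
\]
where $e$ now runs over the edges of $\Gamma\setminus\infty$, and $\Lambda(c)$ is the Laplacian of that graph with the vertex $0$ removed. If $x$ is the $6\times m$ matrix with columns $x_i$, then $\sum c_eq_e=\operatorname{tr}(x\Lambda x^T)$.

Still with $c_{e_1}=1$, consider
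\[
J=\int^{\fm}_{c_e>0,\ x\in\RR^{6m}}\frac{d^{6m}x\,\prod_{e\neq e_1}dc_e}{\big(1+\sum_e c_eq_e\big)^{3m+1}} .
\]
The substitution $y=x\Lambda^{1/2}$ and Example \ref{constants} give $J\doteq(\pi^{\fm})^{3m}I^{\fm}_G$. Alternatively, substitute $u_e=c_eq_e$ for all $e$, and use the Gram--Schmidt process to split off $\SO(6)$. The domain becomes $\RR_{>0}^{3m}\times\SO(6)\times\sigma_\Gamma$. The integrand becomes the product of $d^{3m}u/(1+\sum u_e)^{3m+1}$, an invariant form on $\SO(6)$, and $\eta_\Gamma$. Hence $J\doteq(\pi^{\fm})^9\int^{\fm}_{\sigma_\Gamma}\eta_\Gamma$. The claim follows since $3m-9=3n-15$.
\end{proof}

\subsection{The cyclic configuration}

\begin{prop}\label{cyclic}
For the cyclic configuration with $n\geq8$, the form $\omega_\Gamma$ is of dlog type.
\end{prop}

\begin{proof}
Label the points $1,\ldots,n$. For $0\leq r\leq4$ and $4\leq s\leq n-4$, let $D_{r,s}$ be the Gram determinant of the $2r$ vectors
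\[
X_1,\ldots,X_r,\ X_{s+1},\ldots,X_{s+r}.
\]
It is non-zero, and $D_{0,s}=1$. We adjoin the square roots of all the $D_{r,s}$ to the function field.

As coordinates we take the $(ij)$ with $i\leq j$ such that $i\leq4$ or $j-i\leq3$. For $j\leq8$ these are all the scalar products. For a fixed $j>8$ there are eight of them, and their Jacobian with respect to $X_j$ is $\pm2\sqrt{D_{4,j-4}}$. Hence
\begin{equation}\label{band}
\mu^8_n\doteq\prod_{s=4}^{n-4}D_{4,s}^{-1/2}\bigwedge d(ij).
\end{equation}
For the same reason, every scalar product among $X_1,\ldots,X_j$ is algebraic over the coordinates whose indices are at most $j$.

Each factor in the denominator of \eqref{omegaGamma} is one of our coordinates. The remaining coordinates are exactly
\[
t_{r,s}=(r,\,s+r),\qquad 1\leq r\leq4,\quad 4\leq s\leq n-4 .
\]
Writing $D_{4,s}^{-1/2}$ as a telescoping product, we obtain from \eqref{band} that
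\begin{equation}\label{telescope}
\omega_\Gamma\doteq\bigwedge_i\dlog(ii)\wedge\bigwedge_{\{i,j\}\in\Gamma}\dlog(ij)\wedge\bigwedge_{r,s}\sqrt{\frac{D_{r-1,s}}{D_{r,s}}}\;dt_{r,s}.
\end{equation}

Order the coordinates $(ij)$ by increasing $j$. For fixed $j$, put those which occur in the denominator first, followed by the $t_{r,j-r}$ by increasing $r$. Apart from $t=t_{r,s}$, every entry of the matrix defining $D_{r,s}$ is then algebraic over the coordinates which precede $t$. As a polynomial in $t$,
\[
D_{r,s}=at^2+bt+c,\qquad a=-D_{r-1,s},
\]
because deleting the vectors $X_r$ and $X_{s+r}$ leaves the matrix defining $D_{r-1,s}$. Put $f_{r,s}=2at+b+2\sqrt{aD_{r,s}}$, with the sign of the root chosen so that $f_{r,s}\neq0$. Then $\partial_t\log f_{r,s}=\pm\sqrt{a/D_{r,s}}$. Modulo the differentials of earlier coordinates, the factor indexed by $(r,s)$ in \eqref{telescope} is therefore a constant multiple of $\dlog f_{r,s}$. By triangularity we may replace all these factors simultaneously.
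\end{proof}

\begin{cor}\label{lower}
For $h\geq7$ the weight of $I^{\fm}_{Z_h}$ is $3h-10$.
\end{cor}

\begin{proof}
Let $n=h+1$. By Proposition \ref{cyclic} and Lemma \ref{embedding}, the form $\eta_\Gamma$ is of dlog type. By Proposition \ref{dlogweight} its motivic integral has weight $6n-28$. Proposition \ref{position} then shows that $I^{\fm}_{Z_h}$ has weight $(6n-28)-(3n-15)=3h-10$.
\end{proof}

\section{The weights of graph motives}
In this section we work over $\CC$ and use Saito's mixed Hodge modules \cite{Sa}.

\subsection{The symmetric determinant}
Let $S_h$ be the space of symmetric $h\times h$ matrices, and let $j:U_h\to S_h$ be the inclusion of the invertible ones. Since $j$ is affine, $\cJ_h=j_!\QQ[\dim S_h]$ is a mixed Hodge module. Let $\IC_c$ be the intersection module of the locus of corank at least $c$, with constant untwisted coefficients.

Consider the open set of $S_h$ where the upper left block $A_1$ of size $h-c$ is invertible. It meets the stratum of corank $c$ in a dense subset. On it we have the isomorphism
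\begin{equation}\label{slice}
\begin{pmatrix}A_1&A_2\\A_2^T&A_3\end{pmatrix}\longmapsto\big(A_1,\,A_2,\,A_3-A_2^TA_1^{-1}A_2\big)\in U_{h-c}\times\Aa^{c(h-c)}\times S_c,
\end{equation}
which identifies the kernel of the matrix with that of its last component.

The $\mathcal D$-module underlying the next lemma was analysed by Raicu \cite{Ra}; for its Hodge theory see \cite{LY}. We include a short proof, since the Tate twists are what matters to us.

\begin{lemma}\label{factors}
The composition factors of $\cJ_h$ are $\IC_0$ and the modules $\IC_{2r-1}(-r(r-1))$ for $1\leq2r-1\leq h$.
\end{lemma}

\begin{proof}
The module $\cJ_h$ is constructible for the stratification by corank, and the only factor with full support is $\IC_0$. By \eqref{slice}, it remains to determine the factors of $\cJ_c$ supported at the origin, for each $c\geq1$.

The underlying $\mathcal D$-module is dual to $\mathcal O[1/\det]$. The simple module supported at the origin is self-dual, and its generator, the delta function, transforms under $\GL_c$ like $\det^{-(c+1)/2}$. Since $U_c=\GL_c/\mathrm O_c$, the only semi-invariants in $\mathcal O[1/\det]$ are the multiples of integer powers of $\det$. As $\GL_c$ is reductive, there is at most one factor at the origin, it has rank one, and it can occur only if $c$ is odd.

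Let $c=2r-1$, put $D=\dim S_c=r(2r-1)$, and let $i$ be the inclusion of the origin. The largest submodule of $\cJ_c$ supported at the origin is given by $H^0(i^!\cJ_c)$. Since $\cJ_c$ is equivariant under scaling, this Hodge structure is $H^D_c(U_c)$.

By \cite{Bo}, $H^*(U_c)$ injects into $H^*(\GL_c)$ as the exterior algebra on the primitive classes of degrees $1,5,\ldots,4r-3$. The class of degree $4k-3$ has type $(2k-1,2k-1)$. The product of all these classes has degree $D$ and type $(r^2,r^2)$. By Poincar\'e duality,
\[
H^D_c(U_c)=\QQ(r^2-D)=\QQ(-r(r-1)).\qedhere
\]
\end{proof}

Let $T_r$ be the variety of pairs $(A,K)$, where $A\in S_h$ and $K$ is an $r$-dimensional subspace of $\ker A$. It is a vector bundle over the Grassmannian, whose fibres have codimension $rh-\binom r2$ in $S_h$. The projection $\pi:T_r\to S_h$ is projective.

\begin{lemma}\label{summand}
For $1\leq2r-1\leq h$, a shift of $\IC_{2r-1}\big(-\binom r2\big)$ is a direct summand of $\pi_*\QQ_{T_r}$.
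\end{lemma}

\begin{proof}
By the decomposition theorem and \eqref{slice} we may assume that $h=2r-1$, and look for summands supported at the origin. For an intersection module with larger support, $i^!$ is concentrated in positive degrees and $i^*$ in negative degrees. The summands at the origin are therefore given by the image of
\[
H^*(i^!\pi_*\QQ)\longrightarrow H^*(i^*\pi_*\QQ).
\]
By the Thom isomorphism, this map is multiplication by the Euler class of $T_r$ on the cohomology of the Grassmannian.

The fibre of $T_r$ at $K$ is $\mathrm{Sym}^2K^\perp$, where $K^\perp\subset(\CC^{2r-1})^\vee$ has dimension $r-1$. So $T_r$ has rank $\binom r2$. A non-degenerate quadratic form on $(\CC^{2r-1})^\vee$ defines a section of the dual bundle. Its zero locus is the variety of isotropic subspaces of dimension $r-1$, which is non-empty of codimension $\binom r2$. The Euler class is thus non-zero, and it spans a copy of $\QQ\big(-\binom r2\big)$ in the image.
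\end{proof}

\subsection{Linear sections}

\begin{prop}\label{linear}
Let $\iota:\Aa^N\to S_h$ be a linear map such that $\Psi=\det\circ\,\iota$ is non-zero. Then the cohomology of $\Pp^{N-1}\setminus V(\Psi)$ has weights at most $2b(N,h)-2$.
\end{prop}

\begin{proof}
Let $U=\Aa^N\setminus V(\Psi)$. Up to a shift, $H^*_c(U)=H^*_c(\Aa^N,\iota^*\cJ_h)$. We bound from below the weights contributed by each factor in Lemma \ref{factors}. The factor $\IC_0$ contributes $\QQ(-N)$. For the others put
\[
E_r=H^*_c\big(\Aa^N,\iota^*\IC_{2r-1}\big)\big(-r(r-1)\big).
\]

An intersection module is a direct summand of the direct image from a resolution. By proper base change, $H^*_c(\Aa^N,\iota^*\IC_{2r-1})$ is then a summand of the compactly supported cohomology of a variety, and has non-negative weights. So $E_r$ has weights at least $2r(r-1)$.

By Lemma \ref{summand}, $E_r$ is also a summand of $H^*_c(T_r\times_{S_h}\Aa^N)\big(-\binom r2\big)$. The fibres of $T_r\times_{S_h}\Aa^N$ over the Grassmannian are linear spaces of dimension at least $N-rh+\binom r2$. Stratifying the Grassmannian so that they form vector bundles, we see that $E_r$ has weights at least $2(N-rh+r(r-1))$.

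Taken together, these estimates show that the weights of $H^*_c(U)$ are at least
\[
2\min_{r\geq1}\big(r(r-1)+\max(0,N-rh)\big)=2\big(N-b(N,h)\big).
\]
By Poincar\'e duality, the weights of $H^*(U)$ are at most $2b(N,h)$. Finally, $U$ is a $\mathbb G_m$-bundle over $\Pp^{N-1}\setminus V(\Psi)$ with torsion Chern class. Hence $H^*(U)\cong H^*(\Pp^{N-1}\setminus V(\Psi))\otimes H^*(\mathbb G_m)$, which gives the claim.
\end{proof}

\subsection{Graph motives}
We recall the geometry underlying $mot_G$ from \cite[\S7]{BEK} and \cite[\S\S5--7]{BrCosmic}. Let $G$ have no bridges. Blow up, in order of increasing dimension, the coordinate subspaces of $\Pp^{N_G-1}$ indexed by the proper bridgeless subgraphs $\gamma$. These are contained in $V(\Psi_G)$. Let $P_G^\circ$ be the complement of the strict transform of $V(\Psi_G)$ in the blow-up. Then $mot_G=H^{N_G-1}(P_G^\circ,B)$, where $B$ is a simple normal crossing divisor. Its components are the exceptional divisors
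\[
B_\gamma\cong P^\circ_\gamma\times P^\circ_{G/\gamma},
\]
together with divisors $B_e\cong P^\circ_{G/e}$ for the edges $e$ which are not self-loops. Intersections of components are obtained by iterating these formulae. For a disconnected $\gamma$, the polynomial $\Psi_\gamma$ is the product over the components. In every case, $\Psi_\gamma$ is the determinant of the quadratic form $\sum_e\alpha_e(e^\vee)^2$ on $H_1(\gamma)$.

\begin{proof}[Proof of Theorem \ref{bound}]
The function $b$ is non-decreasing in $N$, and
\begin{equation}\label{superadd}
b(N_1,h_1)+b(N_2,h_2)\leq b(N_1+N_2,h_1+h_2).
\end{equation}
Indeed, if the maxima on the left are attained at $r_1$ and $r_2$, take $r=\max(r_1,r_2)$ on the right.

Stratify $P_G^\circ$ by the exceptional divisors. A stratum of codimension $c$ is a product of $c+1$ projective graph hypersurface complements. The corresponding graphs have $N_G$ edges and $h_G$ loops in total. Write $b_0,\ldots,b_c$ for their values of $b$. By Proposition \ref{linear} and the Gysin sequence, this stratum contributes to $H^*(P_G^\circ)$ in weights at most
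\[
2c+\sum_{k=0}^c(2b_k-2)\leq2b(N_G,h_G)-2 .
\]

Every intersection of components of $B$ is a product of spaces $P^\circ_\gamma$, for bridgeless graphs with at most $N_G$ edges and exactly $h_G$ loops in total. By \eqref{superadd} its cohomology obeys the same bound. The spectral sequence for relative cohomology now shows that $mot_G$ has weights at most $2b(N_G,h_G)-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The second statement is Corollary \ref{lower}. For the first, note that a $\phi^3$ graph has no bridges, and that the one-loop graph has weight $0$ by Theorem \ref{bound}.

Let $G$ be a $\phi^3$ graph with $h\geq2$ loops. It has three vertices of degree two, so it is obtained by subdividing edges from a bridgeless graph $G'$ with $3h-3$ edges and $h$ loops. The motivic period of a subdivision of $G'$ is a motivic period of $mot_{G'}$ \cite[\S3]{Ta}. Hence $I^{\fm}_G$ has weight at most $b(3h-3,h)-1$. In \eqref{bdef}, the terms with $r=1$, $r=2$ and $r\geq3$ are at most $h$, $2h-2$ and $3h-9$ respectively. The bound follows.
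\end{proof}

\part{A $\phi^3$ period which is not mixed Tate}

\section{The Cartier operator}
In this section we set up an invariant which plays the role that the $c_2$-invariant \cite{SchFq,K3} plays in $\phi^4$ theory.

Let $k$ be an algebraically closed field of odd characteristic $p$. The Cartier operator $\Car$ acts on the rational forms of top degree on an irreducible variety over $k$ \cite[\S1.3]{BK}. It is additive and satisfies $\Car(f^p\omega)=f\,\Car(\omega)$. If $t_1,\ldots,t_N$ is a separating transcendence basis, then $\Car$ sends $t^a\bigwedge\dlog t_i$ to $t^{a/p}\bigwedge\dlog t_i$ when $p$ divides the multi-index $a$, and to zero otherwise.

It follows that $\Car$ commutes with finite separable pullback and with residues along simple poles. Moreover, if $\omega$ has a pole of order at most $e\geq0$ along a divisor, then $\Car(\omega)$ has a pole of order at most $\lceil e/p\rceil$.

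\begin{defi}
A non-zero form $\omega$ is an \emph{eigenform} if $\Car(\omega)=c\,\omega$ for some $c\in k$. It is \emph{ordinary} if in addition $c\neq0$. We write $\omega\sim\omega'$ if both are eigenforms, and either both or neither are ordinary.
\end{defi}

If $\omega$ is an eigenform, then $\omega\sim\omega'$ whenever $\omega'$ is a non-zero constant multiple, a finite separable pullback, or an iterated residue of $\omega$.

\begin{lemma}\label{eigen}
If $f$ is a non-zero homogeneous polynomial of degree $N$ on $\Aa^N$, then $d^Nx/f$ is an eigenform. For an admissible configuration with $n\geq9$, the form $\omega_\Gamma$ is an eigenform, and $\omega_\Gamma\sim\eta_\Gamma$.
\end{lemma}

\begin{proof}
In both cases the form is $\mu/f$, with $\mu$ nowhere vanishing and $f$ regular. The ratio
\[
\frac{\Car(\mu/f)}{\mu/f}=\frac{\Car(f^{p-1}\mu)}{\mu}
\]
is a regular function which is invariant under scaling. On $\Aa^N$ such a function is constant. On $\cX^8_n$, pull it back to the locus of spanning tuples in $\Aa^{8n}$. The complement of that locus has codimension $n-7\geq2$, so the function extends to a polynomial, and is again constant. The last claim follows from Lemma \ref{embedding}.
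\end{proof}

The first step of the next proof is an elementary case of the principle that Frobenius split pairs are log canonical \cite{HW}.

\begin{prop}\label{criterion}
Let $(\sigma,\omega)$ be an integral of dimension $N$, and put $\xi=\int^{\fm}_\sigma\omega$. Suppose that the reduction of $\omega$ is an ordinary eigenform for infinitely many primes, and a non-ordinary eigenform for infinitely many primes. Then $h^{N,q}(M(\xi))\neq0$ for some $q<N$.
\end{prop}

\begin{proof}
We use the notation of \S\ref{sec:dlog}. For all but finitely many $p$, the model and the divisor of $\omega$ have good reduction. Choose such a $p$ at which $\omega$ is ordinary. The order $e$ of any pole satisfies $e\leq\lceil e/p\rceil$, so $e\leq1$. By (H1), $[\omega]\in F^NH$.

Suppose that $\omega$ had a non-zero residue at a point where $N$ branches of $A$ meet. This residue is an algebraic number, so it remains non-zero modulo almost all primes. On a point, $\Car$ is the inverse of Frobenius. Since $\Car$ commutes with residues, we would have $\Car(\omega)\neq0$ for almost all $p$, contrary to the hypothesis. By (H2), $[\omega]\in W_{2N-1}H$.

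The image of $[\omega]$ in $M(\xi)$ is non-zero, because $\int_\sigma\omega>0$. It lies in $F^N\cap W_{2N-1}$, and $F^{N+1}=0$. The claim follows.
\end{proof}

\section{A configuration of eleven points}\label{sec:eleven}
Consider the points $v$, $w$ and $a_i,b_i,c_i$ for $1\leq i\leq3$, with the eleven lines
\begin{gather*}
a_1a_2a_3,\qquad va_ib_i,\qquad wa_ic_i\qquad(1\leq i\leq3),\\
b_1c_1b_3,\qquad b_2c_2b_3,\qquad b_1c_2c_3,\qquad b_2c_1c_3 .
\end{gather*}
This is an $11_3$ configuration. By Lemma \ref{admissible}, deleting any point from its incidence graph gives a $\phi^3$ graph $G$ with ten loops. Among the six points $b_i,c_i$, the only pairs which are not collinear are $b_1b_2$, $c_1c_2$ and $b_3c_3$.

\subsection{Reduction to a surface}

\begin{prop}\label{surface}
In every odd characteristic we have $\omega_\Gamma\sim dx\wedge dt/y$, where
\begin{equation}\label{K3}
y^2=x\,(1+x-t^2)\,(1+x-xt^2).
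\end{equation}
\end{prop}

The surface \eqref{K3} is birational to $Y^2=X(X+1)(X+(1-t^2)^2)$, an elliptic K3 surface. Only its equation will be used.

\begin{proof}
Birationally we have $\mu^8_{11}=\mu^8_9\wedge d^8X_v\wedge d^8X_w$. Let $M$ be the Gram matrix of the nine points $a_i,b_i,c_i$. The space $\cX^8_9$ is an \'etale double cover of the locus where $M$ has rank eight. By \eqref{mu}, the form $\mu^8_9$ is the pullback of the residue of $d^{45}M/\det M$, because the derivative of $\det M$ with respect to the last diagonal entry is $\delta^2$.

\emph{Step 1: the residue along $(a_ia_j)=0$.} These six equations define the linear space $\Aa^{39}$ of matrices
\[
M=\begin{pmatrix}0&R\\R^T&T\end{pmatrix},\qquad R=(B\,|\,C),\qquad B_{ij}=(a_ib_j),\quad C_{ij}=(a_ic_j).
\]
Here $\det M=-\det T\,\det(RT^{-1}R^T)$. For fixed $R$ of rank three, $T^{-1}\mapsto RT^{-1}R^T$ is a linear surjection onto the symmetric $3\times3$ matrices. So on the open set where $T$ is invertible and $R$ has rank three, $\det M$ vanishes simply along an irreducible divisor $Z$. This divisor dominates both the space of matrices $R$ and the space of matrices $T$.

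In particular, $\det M$ and the six functions $(a_ia_j)$ have independent differentials at the generic point of $Z$, so residues along them can be taken in any order. Let $f$ be the product of the $24$ factors in the denominator of \eqref{omegaGamma} which are entries of $R$ or $T$. The residue of $\omega_\Gamma$ along $(a_ia_j)=0$ is the pullback of
\begin{equation}\label{step1}
\operatorname{Res}_Z\Big(\frac{dR\,dT}{f\det M}\Big)\wedge\frac{d^8X_v}{(vv)\prod_i(va_i)(vb_i)}\wedge\frac{d^8X_w}{(ww)\prod_i(wa_i)(wc_i)} .
\end{equation}

\emph{Step 2: eliminating $v$ and $w$.} On $Z$, the six neighbours of $v$ have Gram determinant $-(\det B)^2\neq0$. The residue along the six linear factors restricts $X_v$ to their orthogonal complement, with Jacobian $\doteq1/\det B$. This complement is a non-degenerate plane. After a separable extension it has coordinates $z_1,z_2$ with $(vv)=z_1z_2$ and area form $\doteq dz_1\wedge dz_2$. Two more residues replace the middle factor of \eqref{step1} by a constant times $1/\det B$. In the same way the last factor is replaced by $1/\det C$.

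The result is a constant times the pullback of $\operatorname{Res}_Z\nu$, where
\[
\nu=\frac{dR\,dT}{f\,\det B\,\det C\,\det M}.
\]
The denominator has degree $24+3+3+9=39$, so $\nu$ is an eigenform by Lemma \ref{eigen}. Since $\omega_\Gamma$ is an eigenform too, we conclude that $\omega_\Gamma\sim\operatorname{Res}_Z\nu\sim\nu$.

\emph{Step 3: the remaining residues.} Take the residue of $\nu$ along the $24$ coordinate hyperplanes of $f$. Then $B$ and $C$ have zero diagonal, and the only surviving entries of $T$ are
\[
g_1=(b_1b_2),\qquad g_2=(c_1c_2),\qquad g_3=(b_3c_3).
\]
Regard the columns $B_i$ and $C_i$ as linear forms in three variables, and write $\disc$ for the determinant of a ternary quadratic form. Up to a constant we obtain
\begin{equation}\label{nu0}
\nu_0=\frac{d^6B\,d^6C\,d^3g}{\det B\,\det C\,(g_1g_2g_3)^2\,\disc\big(\frac{B_1B_2}{g_1}+\frac{C_1C_2}{g_2}+\frac{B_3C_3}{g_3}\big)} .
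\end{equation}
In Appendix \ref{app} we check that this discriminant is not identically zero, and that $dx\wedge dt/y$ is an iterated residue of $\nu_0$ up to a constant.
\end{proof}

\subsection{Ordinary and non-ordinary primes}
Congruences of the following kind for K3 surfaces go back to Stienstra and Beukers \cite{SB}.

\begin{lemma}\label{hasse}
The form $dx\wedge dt/y$ on \eqref{K3} is ordinary if and only if $p\equiv1$ or $3\pmod 8$.
\end{lemma}

\begin{proof}
Let $l=(p-1)/2$, and let $g$ be the right hand side of \eqref{K3}, so that $1/y=g^l/y^p$. The polynomial $g^l$ has degree less than $2p-1$ in each variable. Hence the $p$th power of the eigenvalue is the coefficient of $(xt)^{2l}$ in $g^l$. The coefficient of $t^{2l}$ is $(-1)^lx^l(1+x)^l\sum_j\binom lj^2x^j$. So the number in question is $(-1)^l\sum_j\binom lj^3$.

Clausen's formula for the Legendre polynomial $P_l$ reads
\[
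P_l(z)^2=\sum_{j=0}^l\binom lj\binom{l+j}j\binom{2j}j\Big(\frac{z^2-1}4\Big)^j .
\]
Modulo $p$, both $\binom{l+j}j$ and $4^{-j}\binom{2j}j$ are congruent to $(-1)^j\binom lj$. Therefore $\sum_j\binom lj^3\equiv P_l(\sqrt2)^2$.

The generating series $(1-2zx+x^2)^{-1/2}$ of the Legendre polynomials is congruent to $(1-2zx+x^2)^l$ modulo $(p,x^p)$. Thus $P_l(\sqrt2)$ is the Hasse invariant of the elliptic curve
\[
y^2=x\,(x^2-2\sqrt2\,x+1).
\]
This curve has $j=8000$, and complex multiplication by $\ZZ[\sqrt{-2}]$. By Deuring's theorem \cite[Ch.~13, \S4]{La}, its reduction is ordinary exactly when $p$ splits in $\QQ(\sqrt{-2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nontate}]
By Lemma \ref{eigen}, Proposition \ref{surface} and Lemma \ref{hasse}, the integral $(\sigma_\Gamma,\eta_\Gamma)$ satisfies the hypotheses of Proposition \ref{criterion}. Its dimension is $6\cdot11-28=38$. By Proposition \ref{position} its motivic lift is $\doteq(\pi^{\fm})^{18}I^{\fm}_G$. Shifting the Hodge numbers by $(18,18)$ gives the theorem.
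\end{proof}

\begin{proof}[Proof of Corollary \ref{coaction}]
Let $\mathcal G^1$ be the subgroup of the Galois group which acts trivially on $\QQ(-1)$. Statement (3) says that $\mathcal G^1$ preserves each $\cP^{\fm}_{\phi^3,\leq h}$ and acts trivially on the successive quotients. It would then act unipotently on the $\mathcal G^1$-module generated by $I^{\fm}_G$. Since $\mathcal G^1$ is normal, it would act unipotently on $M(I^{\fm}_G)$, and trivially on each simple subquotient. These subquotients would all be Tate objects, contradicting Theorem \ref{nontate}.
\end{proof}

\appendix
\section{Residues of the ten-loop integrand}\label{app}
We compute an iterated residue of the form $\nu_0$ defined in \eqref{nu0}.

\paragraph{The divisors $\det B=0$ and $\det C=0$.}
We work on the torus where all fifteen coordinates are non-zero. Put
\[
\ell_1=u_2-u_3,\qquad \ell_2=u_3-u_1,\qquad \ell_3=u_1-u_2 .
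\]
The determinant $\det B=B_{21}B_{32}B_{13}+B_{31}B_{12}B_{23}$ is a binomial, and so is $\det C$. Their common zero locus is parametrised isomorphically by
\[
B_i(u)=\beta_i\,\ell_i(\kappa u),\qquad C_i(u)=\gamma_i\,\ell_i(\lambda\kappa u),
\]
where $\kappa=\mathrm{diag}(\kappa_1,\kappa_2,1)$ and $\lambda=\mathrm{diag}(\lambda_1,\lambda_2,1)$. The residue of $d^6B/\det B$ is a torus invariant form multiplied by the monomial $B_{21}B_{32}B_{13}=\beta_1\beta_2\beta_3\kappa_1\kappa_2$. For $C$ the corresponding monomial is $\gamma_1\gamma_2\gamma_3\kappa_1\kappa_2\lambda_1\lambda_2$.

Replace the $g_i$ by $\theta_1=\beta_1\beta_2/g_1$, $\theta_2=\gamma_1\gamma_2/g_2$ and $\theta_3=\beta_3\gamma_3/g_3$. The discriminant in \eqref{nu0} becomes $(\kappa_1\kappa_2)^2\disc Q$, where
\[
Q=\theta_1\,\ell_1(u)\ell_2(u)+\theta_2\,\ell_1(\lambda u)\ell_2(\lambda u)+\theta_3\,\ell_3(u)\ell_3(\lambda u).
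\]
We will see in a moment that $\disc Q\neq0$. The double residue of $\nu_0$ is then $\theta_1\theta_2\theta_3\lambda_1\lambda_2/\disc Q$ times an invariant form in the thirteen variables $\beta,\gamma,\kappa,\lambda,\theta$. Further residues remove $\beta$, $\gamma$, $\kappa$ and the overall scale of the $\theta_i$. Setting $(\theta_1,\theta_2,\theta_3)=(-x,-1,\theta/2)$, we are left with a constant times
\[
\frac{d\lambda_1\wedge d\lambda_2\wedge dx\wedge d\theta}{\disc Q}.
\]

\paragraph{The blow-up of $\lambda_1=\lambda_2=1$.}
Put $\lambda_1=1+\varepsilon(t+1)$ and $\lambda_2=1+\varepsilon(t-1)$, so that $d\lambda_1\wedge d\lambda_2=2\varepsilon\,d\varepsilon\wedge dt$. Introduce variables $r,s,z$ by
\[
u_1=u_3+r+s,\qquad u_2=u_3+r-s,\qquad z=\varepsilon u_3 .
\]
In these variables
\[
Q=x(r^2-s^2)+(r+tz)^2-(s+z)^2+2\theta s(s+z)+O(\varepsilon).
\]
Hence the discriminant with respect to $u$ is $\doteq\varepsilon^2\big(F+O(\varepsilon)\big)$, where
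\begin{align*}
F&=\det\begin{pmatrix}1+x&0&t\\0&2\theta-1-x&\theta-1\\t&\theta-1&t^2-1\end{pmatrix}\\
&=xt^2(2\theta-1-x)-(1+x)(\theta^2-x).
\end{align*}
In particular $\disc Q\neq0$. The form has a simple pole along $\varepsilon=0$, with residue $\doteq dt\wedge dx\wedge d\theta/F$.

\paragraph{The divisor $F=0$.}
Put $y=(1+x)\theta-xt^2$. Then $\partial F/\partial\theta=-2y$, and
\[
-(1+x)F=y^2-x\,(1+x-t^2)(1+x-xt^2).
\]
The residue along $F=0$ is therefore a non-zero constant multiple of $dx\wedge dt/y$ on the surface \eqref{K3}. All constants in this appendix are powers of $2$ up to sign, so the computation is valid in every odd characteristic.

\end{document}
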